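\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{A short proof of finite-time convergence for the
one-dimensional sandpile process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maes, Redig, Saada and Van Moffaert constructed the infinite volume
abelian sandpile process on $\Z$ and showed that it reaches the full
configuration in a finite time, whatever the initial state. We give a
short and self-contained proof. The process is built from two families
of order preserving maps. Convergence then follows from a count of the
grains that enter and leave an interval, together with a zero-one law.
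The argument gives the optimal time, $T=1$.
\end{abstract}

\section{Introduction.}
In the sandpile model of Bak, Tang and Wiesenfeld \cite{BTW}, grains are
dropped at random on the sites of a finite graph. A site that becomes too
high passes one grain to each neighbour, which may set off an avalanche,
and grains are lost at the boundary. The finite system is well understood
through the work of Dhar \cite{Dhar}; see \cite{Jarai,Redig} for surveys.
The passage to infinite volume is delicate, because an avalanche is
instantaneous and its range is unbounded.

On $\Z$ this passage was carried out by Maes, Redig, Saada and Van
Moffaert \cite{MRSV}. They defined the process as a monotone limit, in the
spirit of \cite{Liggett}. Their Theorem 5.1 says that there is a finite
$T$ such that, for every initial configuration and every $t\geq T$, each
site almost surely has maximal height at time $t$. Their construction uses
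three coupled generators. The convergence proof then uses a further
coupling, the abelian property, the recurrent configurations of the finite
system, a toppling lemma showing that $12n$ well placed grains make
$[-n,n]$ recurrent, and a large deviation bound. It gives $T=14$.

A second route goes through the density. For an ergodic initial measure, a
formal generator computation says that the mean height grows at rate one
until it is maximal. We recall this computation from Redig's lecture notes
\cite{Redig}, which we cite from memory on this point. Meester and Quant
\cite{MQ} treat a related long range system through an explicit formula
for its density. Conservation of density also underlies the fact that the
threshold for stabilizability on $\Z$ is one added grain per site, see
\cite{FMR} and the references there. So we claim no novelty for the linear
growth or for the value $T=1$. The difficulty on this route is to justify
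the formal generator in infinite volume. In \cite[Section 4]{MRSV} this is
done by a series expansion, valid for special configurations and short
times.

We avoid this difficulty by counting grains \emph{before} taking the
limit. An interval loses sand only when a grain falls on a run of maximal
heights that touches its boundary. By monotonicity, such runs are no
longer than in the infinite system. By a zero-one law, either the infinite
system is already full, or the runs are too short to affect the density.
This is the whole proof. It needs no infinite volume generator, no abelian
property, no recurrent configurations and no large deviations, and it
quotes no result of \cite{MRSV}. The series expansion just mentioned is a
separate result, which we neither use nor reprove.

Section 2 contains the definitions. In Section 3 we construct the process
and check that it is the one of \cite{MRSV}. In Section 4 we prove the
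convergence theorem.

\section{Definitions.}
\subsection{Configurations.}
Let $\Omega=\{1,2\}^{\Z}$, ordered coordinatewise. A site $x$ is a
\emph{hole} of $\eta$ if $\eta(x)=1$, and is \emph{critical} otherwise.
We write $|\eta|$ for the number of critical sites, $\Omega_f$ for the set
of $\eta$ with $|\eta|<\infty$, and $\hat 1,\hat 2$ for the two constant
configurations. A function is \emph{local} if it depends on finitely many
coordinates and \emph{monotone} if it is nondecreasing. Indicators are
denoted by $\chi$.

The letter $\Lambda$ always stands for a finite interval of $\Z$, and
$\Lambda_n=[-n,n]$. The \emph{truncation} $\eta^\Lambda$ equals $\eta$ on
$\Lambda$ and $1$ elsewhere. We put
$\Omega_\Lambda=\{\eta^\Lambda:\eta\in\Omega\}$.

\subsection{Toppling transformation.}
Adding a grain at $i$ to $\eta\in\Omega_f$ and completing the avalanche
gives the following configuration $T_i\eta$.
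\begin{itemize}
\item If $i$ is a hole, it is filled, that is, made critical.
\item If $i$ is critical and $a<i<b$ are the nearest holes, then $a$ and
$b$ are filled and $a+b-i$ becomes a hole.
\end{itemize}
In both cases $|T_i\eta|=|\eta|+1$.

\subsection{The processes.}
The \emph{finite volume process} in $\Lambda$ is the Markov chain on
$\Omega_\Lambda$ with generator
\begin{equation}\label{fv}
\mathcal{L}_\Lambda f(\eta)=\sum_{i\in\Lambda}
\bigl[f((T_i\eta)^\Lambda)-f(\eta)\bigr].
\end{equation}
The approximation used in \cite{MRSV} is slightly different. It is the
chain on $\Omega_f$ with generator
\begin{equation}\label{ln}
L^{(n)}f(\eta)=\sum_{i:\ \eta(i)=2\ \mathrm{or}\ i\in\Lambda_n}
\bigl[f(T_i\eta)-f(\eta)\bigr].
\end{equation}
This chain does not explode, since each jump raises $|\eta|$ by one and
the jump rate is at most $|\eta|+2n+1$. Let $S_n(t)$ be its semigroup. The
\emph{sandpile process} of \cite{MRSV} is the Markov process on $\Omega$
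whose semigroup is given, for local monotone $f$, by
\begin{equation}\label{def}
S(t)f(\eta)=\lim_{n\to\infty}\
\lim_{\eta'\in\Omega_f,\ \eta'\uparrow\eta}S_n(t)f(\eta').
\end{equation}
Such functions determine probability measures on $\Omega$, so there is at
most one such semigroup. Its existence is proved in the next section.

\section{Construction of the sandpile process.}
\subsection{Two monotone maps.}
The maps $T_i$ do not preserve the order. The remedy is to label an
avalanche by the hole that it creates. This idea is behind the coupling in
\cite[Section 3.1]{MRSV}. We turn it into a family of maps, so that a
single graphical construction in the sense of Harris \cite{Harris}
provides every comparison we need.

Let $B_x\eta$ be $\eta$ with the height at $x$ set to $2$. Let $A_x\eta$
be the configuration whose holes are $x$ and those holes $y$ of $\eta$ for
which the closed interval between $x$ and $y$ contains a second hole of
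$\eta$.

\begin{lemma}\label{maps}
The maps $A_x$ and $B_x$ preserve the order. For $\eta\in\Omega_f$ and
any function $f$,
\begin{equation}\label{relabel}
\sum_{i:\,\eta(i)=2}\bigl[f(T_i\eta)-f(\eta)\bigr]
=\sum_{x\in\Z}\bigl[f(A_x\eta)-f(\eta)\bigr].
\end{equation}
\end{lemma}
{\bf Proof:} By the definitions, removing holes from $\eta$ can only
remove holes from $A_x\eta$ and from $B_x\eta$. If $x$ is a hole, then
$A_x\eta=\eta$. If $x$ is critical with nearest holes $a<x<b$, then $A_x$
fills $a$ and $b$ and makes $x$ a hole, so $A_x\eta=T_{a+b-x}\eta$. The
reflection $x\mapsto a+b-x$ permutes the sites strictly between $a$ and
$b$, which gives (\ref{relabel}). \QED

\subsection{Poisson representation.}
Give each site $x$ two rate one Poisson processes on $(0,\infty)$, all
independent. Their points are called \emph{marks}, and carry the maps
$A_x$ and $B_x$ respectively. For $s\leq t$, define
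$\Phi^\Lambda_{s,t}\eta$ as follows: start from $\eta^\Lambda$, apply the
marks in $\Lambda\times(s,t]$ in chronological order, and truncate to
$\Lambda$ after each one. The map $B_x$ acts as $T_x$ if $x$ is a hole and
does nothing otherwise. Together with (\ref{relabel}), this shows that
$t\mapsto\Phi^\Lambda_{0,t}\eta$ is the finite volume process (\ref{fv}).

\begin{lemma}\label{mono}
$\Phi^\Lambda_{s,t}\eta$ is nondecreasing in $\eta$ and in $\Lambda$.
\end{lemma}
{\bf Proof:} Let $\Lambda\subset\Lambda'$. A mark outside $\Lambda$,
followed by truncation to $\Lambda$, fixes every element of
$\Omega_\Lambda$. Hence we may run both evolutions with the marks in
$\Lambda'$. For each such mark $M$, the inequality $\xi\leq\xi'$ implies
$(M\xi)^\Lambda\leq(M\xi')^{\Lambda'}$ by Lemma \ref{maps}. \QED

\subsection{The infinite volume limit.}
By Lemma \ref{mono} we can define order preserving random maps on
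$\Omega$ by
\begin{equation}\label{limit}
\Phi_{s,t}\eta=\sup_\Lambda\Phi^\Lambda_{s,t}\eta
=\lim_{n\to\infty}\Phi^{\Lambda_n}_{s,t}\eta .
\end{equation}

\begin{proposition}\label{constr}
For $s\leq t$ we have $\Phi_{0,t}=\Phi_{s,t}\circ\Phi_{0,s}$. The process
$\eta_t=\Phi_{0,t}\eta$ is Markov, and its semigroup satisfies
(\ref{def}).
\end{proposition}
{\bf Proof:} The configurations $\Phi^{\Lambda_n}_{0,s}\eta$ increase to
$\eta_s$, so they agree with $\eta_s$ on a given $\Lambda_k$ once $n$ is
large. For such $n\geq k$, Lemma \ref{mono} gives
\[
\Phi^{\Lambda_k}_{s,t}\eta_s\ \leq\
\Phi^{\Lambda_n}_{s,t}\Phi^{\Lambda_n}_{0,s}\eta\ \leq\ \Phi_{s,t}\eta_s .
\]
The middle term is $\Phi^{\Lambda_n}_{0,t}\eta$. Letting $n\to\infty$ and
then $k\to\infty$, we get $\eta_t=\Phi_{s,t}\eta_s$. The Markov property
follows, because $\Phi_{s,t}$ is independent of the marks up to time $s$
and has the law of $\Phi_{0,t-s}$.

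Next take $\eta'\in\Omega_f$ with $\eta'\leq\eta$. Starting from $\eta'$,
apply all the $A$-marks, and the $B$-marks in $\Lambda_n$, without
truncation. By (\ref{relabel}) the resulting chain $\xi_t$ has generator
$L^{(n)}$. It does not explode, so up to time $t$ it stays in
$\Omega_\Lambda$ for some random $\Lambda\supset\Lambda_n$. Comparing mark
by mark as in Lemma \ref{mono}, and using that an additional $B$-mark can
only raise a configuration, we see that $\xi_t$ is nondecreasing in
$\eta'$ and that
\[
\Phi^{\Lambda_n}_{0,t}\eta'\ \leq\ \xi_t\ \leq\
\Phi^{\Lambda}_{0,t}\eta'\ \leq\ \eta_t .
\]
As $\eta'\uparrow\eta$, eventually $\eta'=\eta$ on $\Lambda_n$. Hence, for
local monotone $f$,
\[
\E f(\Phi^{\Lambda_n}_{0,t}\eta)\ \leq\
\lim_{\eta'\uparrow\eta}S_n(t)f(\eta')\ \leq\ \E f(\eta_t).
\]
Letting $n\to\infty$ gives (\ref{def}). \QED

\section{Invariant measure for the sandpile process.}
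Write $P^\eta$ for the law of the sandpile process started from $\eta$.
The following statement contains Theorem 5.1 of \cite{MRSV}.

\begin{theorem}\label{main}
For all $\eta\in\Omega$, $x\in\Z$ and $t\geq0$,
\begin{equation}\label{bound}
P^\eta[\eta_t(x)=1]\leq\max(1-t,0),
\end{equation}
with equality for $\eta=\hat1$. In particular
$P^\eta[\eta_t=\hat2]=1$ for all $\eta$ and all $t\geq1$.
\end{theorem}
The proof is given in Section 4.2. It rests on the sand balance in a
finite interval.

\subsection{Sand balance in finite volume.}
Put $\sigma^\Lambda_t=\Phi^\Lambda_{0,t}\hat1$.

\begin{lemma}\label{balance}
For $\Lambda=[1,n]$,
\begin{equation}\label{bal}
\E|\sigma^\Lambda_t|=nt-\int_0^t\sum_{i=1}^n
\Bigl(P\bigl[\sigma^\Lambda_s=2\text{ on }[1,i]\bigr]
+P\bigl[\sigma^\Lambda_s=2\text{ on }[i,n]\bigr]\Bigr)\,ds .
\end{equation}
\end{lemma}
{\bf Proof:} Let $\eta\in\Omega_\Lambda$ and $i\in\Lambda$. The map $T_i$
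raises $|\eta|$ by one. Truncation then removes one grain if the avalanche
has filled the site $0$, and one if it has filled $n+1$. That is,
\[
|(T_i\eta)^\Lambda|-|\eta|
=1-\chi(\eta=2\text{ on }[1,i])-\chi(\eta=2\text{ on }[i,n]).
\]
Sum over $i$ and apply the forward equation of the finite chain
(\ref{fv}). \QED

\subsection{Convergence to equilibrium.}
{\bf Proof of Theorem \ref{main}:} Put $\sigma_t=\Phi_{0,t}\hat1$. Since
$\eta_t\geq\sigma_t$, it suffices to study $\sigma_t$. We use two
properties.
\begin{itemize}
\item[(a)] By (\ref{limit}), $\sigma_t$ is a function of the marks that
commutes with translations. So its law is translation invariant. The marks
at different sites are i.i.d., hence ergodic under translations, and
therefore
\[
q(t):=P[\sigma_t=\hat2]\in\{0,1\}.
\]
\item[(b)] For $s\leq t$, $\sigma_t$ stochastically dominates $\sigma_s$.
Indeed $\sigma_t=\Phi_{t-s,t}\sigma_{t-s}\geq\Phi_{t-s,t}\hat1$, and the
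last configuration has the law of $\sigma_s$.
\end{itemize}
Let $q_k(t)$ be the probability that $k$ given consecutive sites are
critical in $\sigma_t$, and let $\rho(t)=q_1(t)$. By (a) these do not
depend on the position of the sites, and $q_k(t)\downarrow q(t)$ as
$k\to\infty$.

Take $\Lambda=[1,n]$. Because $\sigma^\Lambda_s\leq\sigma_s$, the left
side of (\ref{bal}) is at most $n\rho(t)$. For the same reason and by (b),
the two probabilities in (\ref{bal}) are at most $q_i(t)$ and
$q_{n+1-i}(t)$. Thus
\[
\rho(t)\ \geq\ t-\frac{2t}{n}\sum_{k=1}^n q_k(t)
\ \longrightarrow\ t-2t\,q(t)\qquad(n\to\infty).
\]
If $q(t)=0$, this says that $\rho(t)\geq t$. If $q(t)=1$, then
$\rho(t)=1$. In either case $\rho(t)\geq\min(t,1)$, which proves
(\ref{bound}). For $t\geq1$, a union bound over $x$ gives $\eta_t=\hat2$
almost surely.

It remains to prove the equality for $\eta=\hat1$, that is,
$\rho(t)\leq t$. For $n>2m$, the interval $[1,n]$ contains $n-2m$
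translates of $\Lambda_m$. By Lemma \ref{mono} and (\ref{bal}),
\[
(n-2m)\,P[\sigma^{\Lambda_m}_t(0)=2]\ \leq\ \E|\sigma^{[1,n]}_t|\ \leq\ nt .
\]
Divide by $n$, and let $n\to\infty$ and then $m\to\infty$. \QED

\begin{corollary}
The point mass $\delta_2$ at $\hat2$ is the only invariant measure, and
$\mu S(t)=\delta_2$ for every initial law $\mu$ and every $t\geq1$.
\end{corollary}
{\bf Proof:} The second statement follows from Theorem \ref{main}. It
gives $\delta_2S(t)=\delta_2S(1)S(t)=\delta_2S(1+t)=\delta_2$ for all
$t\geq0$. If $\mu$ is invariant, then $\mu=\mu S(1)=\delta_2$. \QED

\noindent{\bf Remarks.}
\begin{enumerate}
\item The equality case of Theorem \ref{main} shows that $T=1$ cannot be
lowered.
\item As in \cite{MRSV}, the theorem concerns each fixed time. In the
version constructed here, $x$ is a hole at the instant of every mark
$A_x$, also after time $1$.
\end{enumerate}

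\end{document}
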